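\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ten}{\otimes}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\McC}{\mathrm{McC}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\TC}{\mathit{TC}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\HP}{\mathit{HP}}
\DeclareMathOperator{\vecb}{vec}
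\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\title{On the Cyclic Homology of Vector Bundles on Proper Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute McCarthy's cyclic homology of the category of vector
bundles on a smooth proper variety over an algebraically closed field.
Its Hochschild complex is obtained from the algebraic $K$-theory of
the variety by extension of scalars. For a complex projective
variety, it agrees with the Hochschild complex of the scheme exactly
when the rational Chow motive is of Lefschetz type. We also show that
the Dundas--McCarthy cyclotomic trace is a $p$-adic equivalence for
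every proper scheme over the Witt vectors of an algebraically closed
field of characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main theorem.}
Let $k$ be an algebraically closed field and $X$ a smooth proper
scheme over $k$. Write $\vecb X$ for the exact category of vector
bundles on $X$. Two cyclic homology theories are attached to this
category. Keller's theory \cite{Ke99} is built from the derived
category, and he proved in \cite{Ke98b} that it gives the cyclic
homology $\HC_*(X)$ of the scheme in the sense of Loday and Weibel
\cite{We96}. McCarthy's theory $\HC^\McC_*$ \cite{Mc94} is built, like
$K$-theory, from Waldhausen's $S$-construction. The purpose of this
article is to compute the second theory.

Let $K(X)$ be the $K$-theory spectrum of $X$. It is a module over the
ring spectrum $K(k)$, which maps to $k$. We will show (\ref{main})
that the Dennis trace induces a quasi-isomorphism
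\begin{equation}\label{formula}
k\ten_{K(k)}K(X)\iso C^\McC(\vecb X)
\end{equation}
onto McCarthy's Hochschild complex. Moreover, the corresponding mixed
complex is quasi-isomorphic to one with $B=0$, so that
\[
\HC^\McC_n(\vecb X)\cong\bigoplus_{i\geq0}\HH^\McC_{n-2i}(\vecb X).
\]
In degree $0$, we obtain $\HC^\McC_0(\vecb X)=k\ten_\Z K_0(X)$. If $k$
has characteristic $p>0$, the theorem reads
\[
k\ten_{\F_p}K_n(X;\Z/p)\iso\HH^\McC_n(\vecb X)
\qquad\text{for all } n.
\]

\subsection{Motivation.}
For affine schemes, the two theories agree. Keller pointed out in
\cite[1.2]{Ke98b} that they must differ for general schemes, since
$\HC_n(X)$ can be non-zero for $n<0$ whereas McCarthy's groups vanish
in this range. This says nothing about the degrees $n\geq0$, and one
might expect McCarthy's theory to be a truncation of Keller's.

Formula \ref{formula} shows that it is an invariant of a different
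kind. On a smooth affine variety, $\HH^\McC_*$ is the algebra of
differential forms. On a smooth proper variety, it records algebraic
cycles modulo rational equivalence. For example, $\HC_0^\McC$ of a
complex elliptic curve is infinite-dimensional.

For a smooth projective variety over $\C$, we will determine the
image of the canonical map
\[
\gamma:\HH_*^\McC(\vecb X)\to\HH_*(X).
\]
It vanishes in positive degrees, and in degree $0$ it is the span of
the classes of algebraic cycles (\ref{image}). The map $\gamma$ is
bijective if and only if the rational Chow motive of $X$ is a sum of
Lefschetz motives (\ref{agreement}). In every characteristic, it is
bijective for the varieties with a tilting bundle considered in
\cite[5.3]{Ke98b}.

\subsection{Topological variant, cyclotomic trace.}
Dundas and McCarthy \cite{DM96} defined topological Hochschild and
cyclic homology of exact categories by the same method. We denote
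these theories by $\THH^\DM$ and $\TC^\DM$. Formula \ref{formula}
lifts to an equivalence
\[
\THH(k)\ten_{K(k)}K(X)\iso\THH^\DM(\vecb X).
\]
For $\TC^\DM$, smoothness is not needed. Suppose that $k$ has
characteristic $p$ and that $X$ is any proper scheme over $k$, or more
generally over the ring of Witt vectors $W(k)$. We show in
\ref{cyclotomic} that the cyclotomic trace
\[
K(\vecb X)\to\TC^\DM(\vecb X)
\]
is an equivalence after $p$-completion. By contrast, the sheafified
theory $\TC(X)$ of Geisser--Hesselholt \cite{GH99} is related to
\'etale $K$-theory.

\subsection{Earlier work.}
Dundas \cite{Du98} studied the analogues for $\THH^\DM$ of Quillen's
theorems. His d\'evissage theorem covers the case of abelian
categories of finite length in our theorem \ref{abelian}.
Blumberg--Mandell \cite{BM12}, \cite{BM20} proved the topological
analogue of Keller's theorem. They explained the difference between
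the two kinds of theories as that between connective and
non-connective spectral enrichments. Dotto \cite{Do13} compared
relative $K$-theory and relative $\TC^\DM$ for split square-zero
extensions of exact categories. We do not know of an earlier
computation of the connective theories for general projective
varieties.

Our proof rests on two ideas from the literature. The first is
Iyama's construction of endomorphism algebras of finite global
dimension \cite{Iy03}, in the form given by Ringel \cite{Ri10}. We
apply it to flags of coherent sheaves. Together with Keller's
computation of the Hochschild homology of such algebras
\cite[2.5]{Ke98a}, it shows that the terms of the $S$-construction of
$\coh X$ have no higher Hochschild homology. The second is the relation
between $\THH$ and the $K$-theory of endomorphisms found by
Dundas--McCarthy \cite{DM94}, \cite{DM96}. It allows us to pass from
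coherent sheaves to vector bundles. The theorem on the cyclotomic
trace is a short deduction from the theorem of Hesselholt--Madsen on
finite algebras \cite{HM97}.

\subsection{Scope.}
Our results express McCarthy's theory in terms of $K$-theory. They do
not compute new $K$-groups, nor do they prove new cases of the
conjectures on algebraic cycles. Neither hypothesis of \ref{formula}
can be dropped, as the affine schemes $\Spec k[t]/(t^2)$ and
$\Spec k[t]$ show.

Properness is also needed in the passage from sheaves to bundles.
Keller showed in \cite{Ke99} that McCarthy's theory cannot satisfy
both localization and derived invariance. We show in
\ref{counterexample} that derived invariance fails for the inclusion
$\vecb U\subset\coh U$, where $U$ is the projective plane minus a
point.

\subsection{Organization of the article.}
Section 2 contains the definitions. Section 3 treats abelian
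categories with finite-dimensional morphism spaces, and section 4
proves a resolution theorem for them. The main theorem and its
corollaries are in section 5. Section 6 determines the image of
$\gamma$ over $\C$, and section 7 deals with the cyclotomic trace.
Appendix A proves the equivalence criterion used in section 4.
Appendix B gives the counterexample to derived invariance.

\section{Homology theories for exact categories}

In this section, we fix the notation for the invariants of additive
categories (\ref{additive}), extend them to exact categories by the
$S$-construction (\ref{sconstruction}), and recall the morphism to
Keller's theory (\ref{comparison}).

Throughout, $k$ is an algebraically closed field and categories are
small. Complexes are graded homologically, and complexes of vector
spaces are identified with $k$-module spectra. Tensor products over
ring spectra are derived, and $K$-theory is connective. A $k$-linear
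category is \emph{Hom-finite} if its morphism spaces are
finite-dimensional.

\subsection{Additive categories.}\label{additive}
For a $k$-linear additive category $\cs$, let $C(\cs)$ be its
Hochschild--Mitchell complex and $M(\cs)$ its mixed complex
\cite[3.1, 3.4]{Ke98b}. The complex underlying $M(\cs)$ is
quasi-isomorphic to $C(\cs)$. Let $\THH(\cs)$ be the topological
Hochschild spectrum. Let $K^\oplus(\cs)$ be the direct sum $K$-theory,
that is, the group completion of the groupoid $i\cs$ of isomorphisms
of $\cs$.

These four functors commute with directed unions. On the category
$\proj\Lambda$ of finitely generated projective modules over an
algebra $\Lambda$, they give the usual invariants of $\Lambda$
\cite{Mc94}, \cite{DM96}. Base change in the cyclic bar construction
gives a natural equivalence
\begin{equation}\label{basechange}
k\ten_{\THH(k)}\THH(\cs)\iso C(\cs).
\end{equation}
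The Dennis trace is multiplicative \cite{BGT14}. Hence the natural
maps
\[
K^\oplus(\cs)\to\THH(\cs)\to C(\cs)
\]
are linear over the ring maps $K(k)\to\THH(k)\to k$.

For an object $N$, we write $\add N$ for the category of direct
summands of finite sums of copies of $N$. If idempotents split in
$\cs$, it is equivalent to $\proj\End(N)$.

\subsection{The $S$-construction.}\label{sconstruction}
Let $\ce$ be a $k$-linear exact category and $S_\bullet\ce$ its
$S$-construction \cite[1.3]{Wa85}. The additive category $S_n\ce$ is
equivalent to that of the admissible flags
$F_1\subset\dots\subset F_n$. The face $d_0$ passes to the quotient by
$F_1$, and for $i>0$ the face $d_i$ omits $F_i$. Following
\cite{Mc94} and \cite{DM96}, put
\[
C^\McC(\ce)=\Sigma^{-1}|C(S_\bullet\ce)|,\qquad
\THH^\DM(\ce)=\Sigma^{-1}|\THH(S_\bullet\ce)|,
\]
and define $M^\McC(\ce)$ in the same way. The bars denote geometric
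realization, which for complexes is the sum total complex. The groups
$\HH_*^\McC(\ce)$ and $\HC_*^\McC(\ce)$ are the Hochschild and cyclic
homology of $M^\McC(\ce)$.

Applied to $K^\oplus$, this procedure gives Quillen's $K$-theory:
\begin{equation}\label{ktheory}
K(\ce)\simeq\Sigma^{-1}|K^\oplus(S_\bullet\ce)|.
\end{equation}
Indeed, group completion commutes with realization, and the space
$|iS_\bullet\ce|$, which deloops $K(\ce)$, is connected and hence
already group complete. Thus the maps of \ref{additive} yield the
\emph{trace morphism}
\[
\tau_\ce:k\ten_{K(k)}K(\ce)\to C^\McC(\ce)
\]
and its topological version
$\THH(k)\ten_{K(k)}K(\ce)\to\THH^\DM(\ce)$. By \ref{basechange}, the
first is obtained from the second by applying $k\ten_{\THH(k)}?$.

\subsection{The comparison morphism.}\label{comparison}
Let $M^\der(\ce)$ be Keller's mixed complex \cite{Ke99}. It receives a
natural map from $M(\ce)$. By additivity, $M^\der(S_\bullet\ce)$ is the
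bar construction on $M^\der(\ce)$. So we obtain a morphism
\[
\gamma:M^\McC(\ce)\to\Sigma^{-1}|M^\der(S_\bullet\ce)|
\simeq M^\der(\ce).
\]
By naturality of the Dennis trace, $\gamma\tau_\ce$ is the $k$-linear
extension of the Dennis trace of the dg derived category of $\ce$. For
a quasi-projective scheme $X$, we identify $M^\der(\vecb X)$ with the
mixed complex of the scheme $X$ by \cite[5.2]{Ke98b}. We denote the
underlying complex by $C(X)$ and its homology by $\HH_*(X)$.

\section{Abelian categories}

In this section, we show that $\tau_\ca$ is invertible if $\ca$ is a
Hom-finite abelian category all of whose objects are noetherian. For
short, we call such a category Hom-finite noetherian. The argument
takes place in each degree of the $S$-construction separately. The key
lemma (\ref{key}) shows that $S_n\ca$ is a directed union of categories
of projective modules over algebras of finite global dimension, and
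such algebras are treated in \ref{gldim}.

\subsection{Algebras of finite global dimension.}\label{gldim}
Let $\Lambda$ be a finite-dimensional $k$-algebra of finite global
dimension.

\begin{lemma}
The morphism $k\ten_{K(k)}K(\Lambda)\to C(\Lambda)$ is a
quasi-isomorphism. The homology of both sides is
$k\ten_\Z K_0(\Lambda)$, placed in degree $0$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is basic. By resolution and d\'evissage
\cite[\S\S4, 5]{Qu73}, the $K(k)$-module $K(\Lambda)$ is free on the
classes of the simple modules. So the left hand side is
$k\ten_\Z K_0(\Lambda)$ in degree $0$.

Let $E\subset\Lambda$ be the span of a complete set of primitive
orthogonal idempotents $e_i$. By \cite[2.5]{Ke98a}, this inclusion
induces an isomorphism in cyclic homology, and hence in Hochschild
homology. So $\HH_*(\Lambda)$ is concentrated in degree $0$ and has the
classes of the $e_i$ as a basis. These are the traces of the modules
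$e_i\Lambda$, whose classes form a basis of $K_0(\Lambda)$.
\end{proof}

\subsection{Iyama's construction.}\label{key}
Let $\ca$ be Hom-finite noetherian. Let $\cs\subset\ca$ be a full
subcategory stable under finite direct sums and under subobjects.

\begin{keylemma}
Each object $M$ of $\cs$ is a direct summand of an object $N$ of $\cs$
such that $\End(N)$ has finite global dimension.
\end{keylemma}

\begin{proof}
Put $M_0=M$. Given $M_i$, let $J_i$ be the radical of $\End(M_i)$ and
let $M_{i+1}=J_iM_i$ be the sum of the images of the elements of $J_i$.
All the $M_i$ lie in $\cs$.

\emph{First step: $M_m=0$ for some $m$.}
We use Gabriel's filtration \cite[Ch.~IV]{Ga62}. Put $\ca_0=0$, let
$\ca_{\alpha+1}$ be the Serre subcategory of the objects which have
finite length in $\ca/\ca_\alpha$, and take unions at limit ordinals.
A non-zero quotient of $\ca$ is noetherian and so has a simple object.
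Hence the filtration is exhaustive.

For $F\neq0$, let $\alpha(F)$ be the least $\alpha$ with
$F\in\ca_{\alpha+1}$, and let $l(F)>0$ be the length of $F$ in
$\ca/\ca_{\alpha(F)}$. Suppose that $M_i\neq0$ and let
$\overline M_i$ be its image in $\ca/\ca_{\alpha(M_i)}$. The quotient
functor is exact, so the image of $M_{i+1}$ is $J_i\overline M_i$. This
is a proper subobject because $J_i$ is nilpotent. Thus either
$M_{i+1}=0$, or the pair $(\alpha,l)$ is lexicographically smaller for
$M_{i+1}$ than for $M_i$. The claim follows.

\emph{Second step: $N=M_0\oplus\dots\oplus M_{m-1}$ has the required
property.}
Put $\Lambda=\End(N)$. The category $\add N$ is Krull--Schmidt, and
its indecomposable objects $Y$ index the simple $\Lambda$-modules
$S_Y$. Let $h(Y)$ be the largest $i$ with $Y\in\add M_i$. We will show
by induction on $i=h(Y)$ that $S_Y$ has projective dimension at most
$i+1$.

Write $Y=eM_i$ for an idempotent $e$ and put $Y'=eM_{i+1}\subset Y$.
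The subobject $M_{i+1}$ is stable under $\End(M_i)$. Therefore
$Y'=Y\cap M_{i+1}$, and $Y'$ is a direct summand of $M_{i+1}$. In
particular $Y'\in\add N$, and $Y'\neq Y$ by the choice of $i$.

Let $Z\in\add N$ be indecomposable with $h(Z)\geq i$ and let
$g:Z\to Y$ be non-invertible. We claim that $g$ factors through $Y'$.
Each $M_{j+1}$ is a quotient of a finite sum of copies of $M_j$. So $Z$
is a quotient of a finite sum of copies of $M_i$. For any $v:M_i\to Z$,
the composite
\[
M_i\xrightarrow{v}Z\xrightarrow{g}Y\subset M_i
\]
belongs to $J_i$, because $g$ lies in the radical of $\add N$. Its
image is therefore contained in $Y\cap M_{i+1}=Y'$. This proves the
claim.

Now define a $\Lambda$-module $\Delta$ by the exact sequence
\[
0\to\Hom(N,Y')\to\Hom(N,Y)\to\Delta\to0.
\]
It has projective dimension at most $1$, and its top is $S_Y$. The
multiplicity of $S_Z$ in $\Delta$ is the dimension of
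$\Hom(Z,Y)/\Hom(Z,Y')$. If $h(Z)\geq i$, the claim shows that this is
$1$ for $Z\cong Y$ and $0$ otherwise. Hence all composition factors
$S_Z$ of the kernel of $\Delta\to S_Y$ satisfy $h(Z)<i$. This kernel
vanishes if $i=0$, and in general it has projective dimension at most
$i$ by the induction hypothesis. So $S_Y$ has projective dimension at
most $i+1$.
\end{proof}

\begin{corollary}
The morphism $k\ten_{K(k)}K^\oplus(\cs)\to C(\cs)$ is a
quasi-isomorphism. The homology of both sides is
$k\ten_\Z K_0^\oplus(\cs)$, placed in degree $0$.
\end{corollary}

\begin{proof}
By the key lemma, the subcategories $\add N$ such that $\End(N)$ has
finite global dimension form a directed system with union $\cs$. Apply
lemma \ref{gldim} and pass to the colimit.
\end{proof}

\subsection{The complex of flags.}\label{abelian}
Let $L(\ca)$ be the complex with $L_n(\ca)=K_0^\oplus(S_{n+1}\ca)$ whose
differential is the alternating sum of the faces. Thus $L_n(\ca)$ is
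the free abelian group on the isomorphism classes of indecomposable
flags $F_1\subset\dots\subset F_{n+1}$.

\begin{theorem}
Let $\ca$ be Hom-finite noetherian. Then
$\tau_\ca:k\ten_{K(k)}K(\ca)\to C^\McC(\ca)$ is a quasi-isomorphism.
Moreover, there is a canonical quasi-isomorphism of mixed complexes
$M^\McC(\ca)\to k\ten_\Z L(\ca)$, where $B$ acts by zero on the target.
\end{theorem}

\begin{proof}
The diagrams $F_1\to\dots\to F_n$ in $\ca$ form a Hom-finite noetherian
category. The category $S_n\ca$ is equivalent to the full subcategory
of the diagrams of monomorphisms, which is stable under finite sums
and subobjects. So corollary \ref{key} applies to each $S_n\ca$. The
first assertion follows by realization, using \ref{ktheory}.

The mixed complex $M(S_n\ca)$ vanishes in negative degrees. Hence its
projection onto its homology in degree $0$ is a morphism of mixed
complexes
\[
M(S_n\ca)\to k\ten_\Z K_0^\oplus(S_n\ca).
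\]
It commutes with faces and degeneracies, and it is a quasi-isomorphism
by the corollary. Passing to total complexes gives the second
assertion.
\end{proof}

The theorem applies to the category $\coh X$ of coherent sheaves on any
proper scheme $X$ over $k$.

\section{A resolution theorem}

The method of section 3 does not apply to vector bundles directly,
since the image of a morphism of bundles need not be a bundle. In this
section, we prove that Quillen's resolution theorem holds for
McCarthy's theory in the Hom-finite case. We deduce this from the
resolution theorem in $K$-theory, applied to objects with
endomorphisms.

\subsection{Objects with endomorphisms.}\label{endo}
For an exact category $\ce$ and $r\geq0$, let $\End^r\ce$ be the
category of objects $F$ of $\ce$ endowed with $r$ endomorphisms
$f_1,\dots,f_r$. No relations are imposed on the $f_i$. This is an exact
category, in which a sequence is exact if it is exact in $\ce$. The
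following criterion is proved in appendix A.

\begin{proposition}
Let $\ce\to\ce'$ be an exact functor such that
$K(\End^r\ce)\to K(\End^r\ce')$ is an equivalence for all $r\geq0$.
Then $\THH^\DM(\ce)\to\THH^\DM(\ce')$ is an equivalence.
\end{proposition}

\subsection{Resolution in Hom-finite categories.}\label{resolution}
Let $\ca$ be a Hom-finite abelian category. Let $\cp\subset\ca$ be a
full additive subcategory stable under extensions and under kernels of
epimorphisms. Suppose that each object of $\ca$ has a finite left
resolution by objects of $\cp$.

\begin{theorem}
The morphisms $\THH^\DM(\cp)\to\THH^\DM(\ca)$ and
$M^\McC(\cp)\to M^\McC(\ca)$ are invertible.
\end{theorem}

\begin{proof}
We check the hypotheses of Quillen's resolution theorem
\cite[\S4, Cor.~1]{Qu73} for $\End^r\cp\subset\End^r\ca$. Stability
under extensions and kernels of epimorphisms is clear.

Let $(F,f_1,\dots,f_r)$ be an object of $\End^r\ca$. The subalgebra
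$A\subset\End(F)$ generated by the $f_i$ is finite-dimensional. Choose
an epimorphism $q:P\to F$ with $P\in\cp$. Then $A\ten_kP$ lies in $\cp$,
and left multiplication by the $f_i$ makes it an object of $\End^r\cp$.
The morphism
\[
A\ten_kP\to F
\]
given on $a\ten P$ by $a\circ q$ is an epimorphism of $\End^r\ca$. If
$F$ has a $\cp$-resolution of length $d>0$, the kernel of this
epimorphism has one of length at most $d-1$, by the lemma in
\cite[\S4]{Qu73}. By induction, $(F,f_1,\dots,f_r)$ has a finite
resolution by objects of $\End^r\cp$.

Thus $K(\End^r\cp)\to K(\End^r\ca)$ is an equivalence, and proposition
\ref{endo} gives the first assertion. The second follows by
\ref{basechange}, because quasi-isomorphisms of mixed complexes are
detected on the underlying complexes.
\end{proof}

\section{The main theorem, examples, proof}

We state the main theorem in \ref{main} and make it explicit in
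\ref{explicit}. In \ref{tilting} and \ref{agreement}, we use it to
decide when McCarthy's theory agrees with the cyclic homology of the
scheme. The proof of the theorem is completed in \ref{proofmain}.

\subsection{The main theorem.}\label{main}
Let $X$ be a smooth proper scheme over the algebraically closed field
$k$.

\begin{theorem}
The trace morphisms
\[
k\ten_{K(k)}K(X)\to C^\McC(\vecb X),\qquad
\THH(k)\ten_{K(k)}K(X)\to\THH^\DM(\vecb X)
\]
are invertible. The mixed complex $M^\McC(\vecb X)$ is canonically
quasi-isomorphic to $k\ten_\Z L(\coh X)$ with $B=0$. In particular,
\[
\HC_n^\McC(\vecb X)\cong\bigoplus_{i\geq0}\HH^\McC_{n-2i}(\vecb X).
\]
\end{theorem}

It follows that on smooth projective varieties, McCarthy's theory
inherits from $K$-theory the projective bundle formula, the blow-up
formula and invariance under Fourier--Mukai equivalences.

\subsection{Explicit formulas.}\label{explicit}
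Keep the hypotheses of \ref{main}.

\begin{corollary}
\begin{itemize}
\item[a)] We have $\HC_0^\McC(\vecb X)=\HH_0^\McC(\vecb X)=k\ten_\Z K_0(X)$.
\item[b)] If $k$ has characteristic $0$, then
\[
\HH_1^\McC(\vecb X)=k\ten_\Z\bigl(K_1(X)/k^\times\!\cdot K_0(X)\bigr).
\]
\item[c)] If $k$ has characteristic $p>0$, then
\[
\HH_n^\McC(\vecb X)=k\ten_{\F_p}K_n(X;\Z/p)
\]
for all $n$. These groups vanish for $n>\dim X$.
\end{itemize}
\end{corollary}

\begin{proof}
Part a) holds because all the spectra involved are connective.

For b), use the spectral sequence which starts from
$\Tor^{K_*(k)_\Q}(k,K_*(X)_\Q)$. The graded algebra $K_*(k)_\Q$ is
connected, so $\Tor_s$ lies in total degrees at least $2s$. Hence only
$\Tor_0$ contributes in total degree $1$, and it receives no
differential there.

For c), recall that $K_n(k)$ is uniquely $p$-divisible for $n>0$, since
$k$ is perfect \cite{Kr80}. So the $K(k)$-module $K(k)/p$ is $\F_p$.
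Therefore $\F_p\ten_{K(k)}K(X)=K(X)/p$, which gives the formula. The
vanishing is a theorem of Geisser--Levine \cite{GL00}.
\end{proof}

For example, let $X$ be a connected curve with Jacobian $J$. In
characteristic $0$, we find
\[
\HC_0^\McC(\vecb X)=k^2\oplus\bigl(k\ten_\Z J(k)\bigr).
\]
In characteristic $p$, the groups $J(k)$ and $K_1(X)$ are
$p$-divisible, the latter being an extension of $k^\times$ by a
quotient of a sum of copies of $k^\times$. Hence $\HH_*^\McC(\vecb X)$
is $k^2$ in degree $0$ and $k\ten_{\F_p}\Pic(X)[p]$ in degree $1$, and
it vanishes in the other degrees. So its dimension in degree $1$ is the
$p$-rank of $X$, whereas that of $\HH_1(X)$ is the genus.

\subsection{Varieties with a tilting bundle.}\label{tilting}
Suppose that $X$ is smooth projective and has a tilting bundle $T$.
Then $\Lambda=\End(T)$ has finite global dimension, and
$?\ten_\Lambda T$ induces an equivalence of derived categories
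\cite[5.3]{Ke98b}. This identifies $\gamma\tau_{\vecb X}$ with the
morphism of lemma \ref{gldim}. By theorem \ref{main}, the morphism
$\gamma$ is invertible. Thus
\[
\HC_*^\McC(\vecb X)\iso\HC_*(X)
\]
for these varieties, in any characteristic.

\subsection{When the two theories agree.}\label{agreement}
Let $X$ be a smooth projective variety over $\C$.

\begin{corollary}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The map $\gamma:\HC_*^\McC(\vecb X)\to\HC_*(X)$ is bijective.
\item[(ii)] The map $\gamma:\HH_*^\McC(\vecb X)\to\HH_*(X)$ is bijective.
\item[(iii)] The space $\HC_0^\McC(\vecb X)$ is finite-dimensional.
\item[(iv)] The Chow motive of $X$ with rational coefficients is a
direct sum of powers of the Lefschetz motive.
\end{itemize}
\end{corollary}

\begin{proof}
Conditions (i) and (ii) both say that $\gamma$ is a quasi-isomorphism
of mixed complexes. They imply (iii), since $\HH_0(X)$ is
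finite-dimensional.

Suppose that (iii) holds. By \ref{explicit} a), the space
$K_0(X)_\Q\cong CH^*(X)_\Q$ is finite-dimensional. For a smooth
projective variety over a universal domain, this implies (iv)
\cite{Ki09}, \cite{Vi10}.

Suppose that (iv) holds. Then $CH^*(X\times X)_\Q$ is spanned by
external products, and so is $K_0(X\times X)_\Q$. Hence there are an
integer $m>0$ and perfect complexes $A_i$, $B_i$, $1\leq i\leq s$, with
\[
m[\co_\Delta]=\sum_i[A_i\boxtimes B_i].
\]
Consider the functors $a_i=R\Gamma(X,A_i\ten ?)$ and $b_i=?\ten_\C B_i$
between perfect complexes on $X$ and on the point. By additivity,
$\sum b_ia_i$ acts as multiplication by $m$, both on the homology of
$\C\ten_{K(\C)}K(X)$ and on $\HH_*(X)$. The Dennis trace commutes with
the $a_i$ and the $b_i$. So in homology, $\gamma\tau_{\vecb X}$ is a
retract of a sum of $s$ copies of the corresponding map for the point.
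It is therefore bijective, and (ii) follows from theorem \ref{main}.
\end{proof}

\subsection{Proof of the main theorem.}\label{proofmain}
Since $X$ is proper, $\coh X$ is Hom-finite noetherian. Since $X$ is
regular and separated, each coherent sheaf has a finite resolution by
vector bundles \cite[II, 2.2.7.1]{SGA6}. Consider the commutative
square
\[
\begin{CD}
k\ten_{K(k)}K(\vecb X) @>{\tau}>> C^\McC(\vecb X)\\
@VVV @VVV\\
k\ten_{K(k)}K(\coh X) @>{\tau}>> C^\McC(\coh X).
\end{CD}
\]
The left arrow is invertible by Quillen's resolution theorem, the right
arrow by theorem \ref{resolution}, and the bottom arrow by theorem
\ref{abelian}. Hence the top arrow is invertible. Theorems
\ref{resolution} and \ref{abelian} also give the assertion on mixed
complexes.

Finally, let $Q$ be the cone of the topological trace morphism. It is a
bounded below $\THH(k)$-module, and $k\ten_{\THH(k)}Q=0$ by what we
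have just shown. Since $\pi_0\THH(k)=k$, the lowest non-zero homotopy
group of $Q$ would survive in this tensor product. So $Q=0$.\qed

\section{The image of the comparison morphism}

In this section, $X$ is a smooth projective variety over $\C$. By the
main theorem, $\gamma$ is determined by the Dennis trace viewed as a
morphism of $K(\C)$-modules. We study it by factoring the trace through
a spectrum whose homotopy groups are the real Deligne cohomology groups
of $X$.

\subsection{Statement.}\label{image}
Identify $\HH_n(X)$ with $\bigoplus_{p-q=n}H^q(X,\Omega^p_X)$ by the
Hochschild--Kostant--Rosenberg isomorphism.

\begin{theorem}
The map $\gamma:\HH_n^\McC(\vecb X)\to\HH_n(X)$ vanishes for $n\neq0$.
For $n=0$, its image is the complex span of the classes of algebraic
cycles.
\end{theorem}

Thus even in degree $0$, the map $\gamma$ is not injective for a curve
of positive genus and not surjective for a K3 surface of Picard number
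less than $20$.

For $n<0$ there is nothing to prove. For $n=0$, the assertion follows
from \ref{explicit} a), because the Dennis trace on $K_0(X)$ is the
Chern character \cite{Ca05}. The case $n>0$ occupies the rest of the
section.

\subsection{Real structure and Hodge filtration.}\label{hodge}
We use the commutative square of spectra of Blanc \cite[\S4]{Bl16}
\[
\begin{CD}
K(X) @>>> \HC^-(X)\\
@VVV @VVV\\
K^\tp(X)\ten\R @>>> \HP(X).
\end{CD}
\]
Here $K^\tp(X)$ is the topological $K$-theory of $X(\C)$, and the
bottom arrow is the usual Chern character. The square is constructed
from the multiplicative trace on the presheaf $U\mapsto K(X\times U)$,
by means of the symmetric monoidal topological realization and the
period map. It is therefore a square of modules over the square of ring
spectra obtained for $X=\Spec\C$. Let $N$ be the diagram
\[
K^\tp(X)\ten\R\to\HP(X)\leftarrow\HC^-(X).
\]
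We obtain a morphism of $K(\C)$-modules $K(X)\to\holim N$, and the
Dennis trace factors through it.

Place $H^m(X,\C)$ in degree $-m$, and let $u$ and $\beta$ have degrees
$-2$ and $2$. Then
\[
\pi_*\HP(X)=H^*(X,\C)[u^{\pm1}],\qquad
\pi_*K^\tp(X)\ten\R=H^*(X,\R)[\beta^{\pm1}],
\]
and $\beta$ maps to a non-zero multiple of $u^{-1}$. By \cite{We97},
the $\C[u]$-module $\pi_*\HC^-(X)$ embeds into $\pi_*\HP(X)$ as
$\bigoplus_jF^jH^*(X,\C)u^{-j}$, where $F$ is the Hodge filtration. So
it is free on the elements $hu^{-p}$, where $h$ runs through bases of
the Hodge components $H^{p,q}$. The element $hu^{-p}$ has degree $p-q$,
and these elements map to a basis of $\HH_*(X)$.

For $n\geq0$, the graded subspace
\[
V_n=\bigoplus_{|p-q|=n}H^{p,q}
\]
is defined over $\R$. The three terms of $N$ are free modules over
their respective ring spectra, and they have bases adapted to the
$V_n$. A morphism out of a free module is determined up to homotopy by
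the images of the generators. So both arrows of $N$ are homotopic to
block diagonal ones, and $N$ splits as a finite sum $\bigoplus_nN_n$ of
diagrams of modules.

\begin{lemma}
If $n>0$, we have $\pi_d\holim N_n=0$ for $0\leq d\leq n$.
\end{lemma}

\begin{proof}
Let $\varphi_d$ be the map from the sum of the groups $\pi_d$ of the
two outer terms of $N_n$ to the group $\pi_d$ of its middle term. All
three groups vanish unless $d\equiv n\pmod 2$, so assume this.

Fix $p,q$ with $p-q=n$ and put $V=H^{p,q}\oplus H^{q,p}$. The
corresponding component of $\varphi_d$ is the sum map
$cV_\R\oplus W\to V$ for some $c\in\C^\times$. Here $W=0$ if $d>n$, and
$W=H^{p,q}$ if $-n<d\leq n$. Since $H^{q,p}$ is the conjugate of
$H^{p,q}$, we have $V=cV_\R\oplus H^{p,q}$ as real vector spaces. Hence
$\varphi_d$ is bijective for $-n<d\leq n$. It is also bijective for
$d=n+1$, by parity. The claim follows from the Mayer--Vietoris
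sequence.
\end{proof}

\subsection{End of the proof.}
Let $n>0$. Choose a morphism of complexes $\rho:C(X)\to\Sigma^n\HH_n(X)$
which induces the identity in degree $n$. The composite
\[
\HC^-(X)\to C(X)\xrightarrow{\rho}\Sigma^n\HH_n(X)
\]
is $\HC^-(\C)$-linear and kills the generators $hu^{-p}$ with
$p-q\neq n$. So it factors through the summand belonging to $N_n$.
Consequently, the composite of $\rho$ with the Dennis trace factors
into morphisms of $K(\C)$-modules
\[
K(X)\to\holim N_n\to\Sigma^n\HH_n(X).
\]
Since $K(X)$ is connective, the first morphism factors through the
connective cover of $\holim N_n$. By lemma \ref{hodge}, this cover has
homotopy only in degrees greater than $n$. So the composite is zero as
a morphism of $K(\C)$-modules. By adjunction,
$\rho\gamma\tau_{\vecb X}=0$. As $\tau_{\vecb X}$ is invertible,
$\gamma$ vanishes on $\HH_n^\McC(\vecb X)$.\qed

\section{The cyclotomic trace}

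In this section, $k$ has characteristic $p>0$. We again argue in each
degree of the $S$-construction. The fibre of the cyclotomic trace is
insensitive to nilpotent ideals, so that neither Iyama's construction
nor the resolution theorem is needed.

\subsection{Finite algebras.}\label{finite}
We use the theorem of Hesselholt--Madsen in the following form.

\begin{lemma}
Let $\Lambda$ be a $W(k)$-algebra which is finitely generated as a
module. Then the cyclotomic trace $K(\Lambda)/p\to\TC(\Lambda)/p$ is an
equivalence.
\end{lemma}

\begin{proof}
By \cite[Theorem C]{HM97}, both sides are the homotopy limits of their
values on the rings $\Lambda/p^n$. By McCarthy's theorem \cite{Mc97},
the fibre of the trace is the same for $\Lambda/p^n$ and for its
semisimple quotient, which is a product of matrix algebras over $k$. So
we may assume that $\Lambda=k$. The Frobenius minus the identity is
surjective on $W(k)$, so $\TC(k)/p=\F_p$ by \cite[Theorem B]{HM97}. We
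also have $K(k)/p=\F_p$, and the trace preserves the unit.
\end{proof}

\subsection{Exact categories and proper schemes.}\label{cyclotomic}
The definition of $\THH^\DM(\ce)$ and formula \ref{ktheory} make sense
for any exact category $\ce$. The spectrum $\THH^\DM(\ce)$ is
cyclotomic, and $\TC^\DM(\ce)$ is its topological cyclic homology.

\begin{theorem}
Let $\ce$ be a $W(k)$-linear exact category with split idempotents
whose morphism modules are finitely generated. Then the cyclotomic
trace $K(\ce)\to\TC^\DM(\ce)$ is an equivalence after $p$-completion.
In particular, this holds for $\vecb X$ and for $\coh X$ if $X$ is a
proper scheme over $W(k)$.
\end{theorem}

\begin{proof}
It is enough to work modulo $p$. The additive category $S_n\ce$ has
split idempotents and finitely generated morphism modules. So it is the
directed union of the subcategories $\add N\simeq\proj\End(N)$, and each
$\End(N)$ is an algebra as in \ref{finite}.

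The functor $\TC/p$ commutes with all colimits of connective cyclotomic
spectra \cite[\S2.2]{CMM21}. Applying this to the directed union, we
find that
\[
K^\oplus(S_n\ce)/p\to\TC(S_n\ce)/p
\]
is an equivalence. Applying it to the realization
$|\THH(S_\bullet\ce)|$ and using \ref{ktheory}, we obtain
\[
K(\ce)/p\simeq\Sigma^{-1}|K^\oplus(S_\bullet\ce)/p|
\iso\Sigma^{-1}|\TC(S_\bullet\ce)/p|\iso\TC^\DM(\ce)/p.\qedhere
\]
\end{proof}

\appendix

\section{On the equivalence criterion}

We prove proposition \ref{endo}. Criteria of this kind, and the method
of proof, are due to Dundas--McCarthy \cite{DM94}, \cite{DM96}; see
also \cite{Du98}. We give the argument for the version with several
endomorphisms which we need.

\subsection{Reduction to the zero-simplices.}\label{zero}
Let $\ce$ be an exact category with a chosen zero object. For $m\geq1$,
let $S^{(m)}\ce$ be the diagonal of its $m$-fold iterated
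$S$-construction. Define a simplicial abelian group by
\[
D^{(m)}(\ce)=\bigoplus_c\End(c),
\]
where $c$ runs through the set of objects of $S^{(m)}\ce$ in the given
simplicial degree. It is the term of degree $0$ in the cyclic bar
construction of $S^{(m)}\ce$. Dundas--McCarthy prove in
\cite[\S2]{DM96} that its inclusion induces a natural equivalence
\[
\operatorname*{hocolim}_m\,\Sigma^{-m}|D^{(m)}(\ce)|\iso\THH^\DM(\ce).
\]

\subsection{Proof of the criterion.}
Fix $m\geq1$. For a finite pointed set $T$, let $\widetilde\Z T$ be the
reduced free abelian group on $T$ and put
\[
Y_\ce(T)=\coprod_c\End(c)\ten_\Z\widetilde\Z T,
\]
with $c$ as above. This is a simplicial set, functorial in $T$ and in
$\ce$. If $T$ has $r$ elements besides the base point, then $Y_\ce(T)$
is the simplicial set of objects of $S^{(m)}\End^r\ce$. By
\cite[1.4, 1.5]{Wa85}, it is the $m$th space of the spectrum
$K(\End^r\ce)$. So the hypothesis implies that
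$Y_\ce(T)\to Y_{\ce'}(T)$ is a weak equivalence for all $T$.

Evaluate $Y_\ce$ degreewise on the simplicial sphere $S^q$, and let
$Q_\ce$ be the realization of $Y_\ce(S^q)/Y_\ce(*)$. Then
$Q_\ce\to Q_{\ce'}$ is a weak equivalence. In each degree of the
$S$-construction, the quotient $Y_\ce(S^q)/Y_\ce(*)$ is the wedge of the
Eilenberg--Mac\,Lane spaces $\End(c)\ten\widetilde\Z S^q$. These are
$(q-1)$-connected, so the map
\[
\bigvee_c\End(c)\ten\widetilde\Z S^q\to
\bigoplus_c\End(c)\ten\widetilde\Z S^q
\]
is $(2q-1)$-connected, and so is its realization. For $q>i+1$, we thus
obtain a natural isomorphism
\[
\pi_{i+q}Q_\ce\iso\pi_i|D^{(m)}(\ce)|.
\]
Hence $D^{(m)}(\ce)\to D^{(m)}(\ce')$ is a weak equivalence for each
$m\geq1$. The proposition now follows from \ref{zero}.\qed

\section{A failure of derived invariance}

We show that theorem \ref{resolution} is false without Hom-finiteness.
By its definition, $\HC_0^\McC(\ce)$ is the target of the universal
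\emph{additive trace} on $\ce$. This is a family of linear maps $t$ on
the spaces $\End(F)$ such that $t(fg)=t(gf)$, and such that
$t(f)=t(f')+t(f'')$ for each endomorphism $(f',f,f'')$ of a short exact
sequence.

\subsection{The punctured plane.}\label{counterexample}
Let $U$ be the complement of a point $o$ in the projective plane over
$k$. The inclusion $\vecb U\subset\coh U$ induces an equivalence of
bounded derived categories.

\begin{proposition}
The map $\HC_0^\McC(\vecb U)\to\HC_0^\McC(\coh U)$ is not surjective.
\end{proposition}

\begin{proof}
A line through $o$ meets $U$ in a closed subscheme $Z\cong\Spec k[x]$.
Let $\eta$ be its generic point. The ring $\co_{U,\eta}$ is a discrete
valuation ring with residue field $k(x)$; let $\mathfrak m$ be its
maximal ideal. For an endomorphism $f$ of a module $T$ of finite
length, let $\tr(f|T)\in k(x)$ be the sum of the traces of $f$ on the
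spaces $\mathfrak m^iT/\mathfrak m^{i+1}T$. Any finite $f$-stable
filtration whose subquotients are killed by $\mathfrak m$ gives the
same sum. So this is an additive trace on modules of finite length.

For $F\in\coh U$ and $f\in\End(F)$, let $T$ be the torsion submodule of
$F_\eta$, and let $t(f)$ be the class of $\tr(f|T)$ in the vector space
$k(x)/k$. Clearly $t$ is linear and $t(fg)=t(gf)$. We claim that it is
additive. An exact sequence $0\to F'\to F\to F''\to0$ with an
endomorphism gives an exact sequence
\[
0\to T'\to T\to T''\to Q\to0
\]
of modules of finite length with endomorphisms. If $G\subset F_\eta$ is
the preimage of $T''$, then $Q=G/(F'_\eta+T)$. So $Q$ is a subquotient
of $F_\eta/T$.

The characteristic polynomial of $f$ at the generic point of $U$ is
regular in codimension one, so its coefficients lie in
$\Gamma(U,\co_U)=k$. It annihilates the action of $f$ on $F_\eta/T$ and
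hence on $Q$. So the eigenvalues of $f$ on the subquotients of $Q$ lie
in $k$, and $\tr(f|Q)\in k$. This proves the claim.

The additive trace $t$ vanishes on all endomorphisms of vector bundles.
On the endomorphism $x$ of $\co_Z$, it takes the value $x$, which is
non-zero in $k(x)/k$.
\end{proof}

\end{document}
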